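\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MRes}{\textup{MRes}}
\newcommand{\MResR}{\textup{MRes-}\mathcal{R}}
\newcommand{\QRes}{\textup{QRes}}
\newcommand{\QURes}{\textup{QURes}}
\newcommand{\LDQRes}{\textup{LD-QRes}}
\newcommand{\QCP}{\textup{CP}+\forall\textup{Red}}
\newcommand{\KBKF}{\textup{KBKF}}
\newcommand{\KBKFlq}{\textup{KBKF-lq}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{A Short Proof that KBKF-lq is Hard for Merge Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
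Merge Resolution ($\MRes$) is a refutation system for quantified Boolean formulas (QBF) whose lines carry partial strategies for the universal player. Beyersdorff, Blinkhorn, Mahajan, Peitl and Sood obtained the first genuine QBF lower bound for the unrestricted system: refuting $\KBKFlq_n$ takes at least $2^n$ lines.

We give a short, self-contained proof of this theorem, with the same bound. The proof follows paths backwards from the empty clause and inspects a single resolution step on each. It never uses isomorphism of merge maps beyond the fact that isomorphic maps compute the same function. It therefore also applies to the more permissive systems $\MResR$ of Chede and Shukla, who asked whether $\KBKFlq$ is hard for them.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\emph{QBF proof complexity} studies how long a certificate of falsity for a quantified Boolean formula has to be. Many of its proof systems extend propositional resolution, and they differ in their treatment of universal variables. In $\QRes$ \cite{KKF95} and $\QURes$ \cite{VG12}, a resolvent may not contain a universal variable in both polarities. \emph{Long-distance resolution} $\LDQRes$ \cite{BJ12} allows this when the variable is quantified after the pivot.

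\emph{Merge Resolution} ($\MRes$), due to Beyersdorff, Blinkhorn and Mahajan \cite{BBM21}, replaces the universal literals of a clause by explicit partial strategies, stored as branching programs called merge maps. A resolution step can branch on its pivot in the strategies for variables quantified later. For variables quantified earlier, the strategies of the two antecedents must be isomorphic, unless one of them is trivial. The system has short refutations of formulas that are hard for $\QURes$ and for the cutting planes system $\QCP$ \cite{BBM21,BBH19}.

The limits of $\MRes$ were established by Beyersdorff, Blinkhorn, Mahajan, Peitl and Sood \cite{BBMPS24}. Their main theorem states that the formulas $\KBKFlq_n$ of Balabanov, Widl and Jiang \cite{BWJ14} need $\MRes$ refutations of size $2^n$. The bound is \emph{genuine}, meaning that it is not inherited from propositional resolution. It implies that $\MRes$ is incomparable with $\QURes$ and $\QCP$, and Mahajan and Sood \cite{MS24} later used it to show that $\MRes$ is not closed under restrictions. We know of no proof of the theorem that takes a different route from the original one.

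This paper makes two contributions.

\smallskip\noindent
\textbf{(A) A short proof of the lower bound.}
The argument in \cite{BBMPS24} considers the final part of the refutation in which no variable of the innermost block occurs. It shows that on the boundary of this part, no merge map for a universal variable $x_k$ queries the existential block immediately before $x_k$. This takes six lemmas, which classify the lines by the interval of axioms they use and follow literals forward to steps that would be blocked.

Our proof of the same bound (Theorem~\ref{thm:main}) needs none of this classification. We walk backwards from the empty clause and stop at the first pivot from \emph{either of the last two existential blocks}. At that step, the antecedent containing the pivot positively has constant strategies, and these constants spell out the assignment that guided the walk. The only structural fact required is Lemma~\ref{lem:fix}, whose proof takes two paragraphs.

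Several ingredients come from earlier work. From \cite{BBMPS24} we take the walk guided by assignments with $d_i\neq e_i$, the fact that the universal responses to these assignments are forced (Lemma~\ref{lem:forced}), and the observations that all clauses are Horn and that innermost pivots cannot create branching. That paper in turn credits the study of the boundary of a final part of the refutation to Peitl, Slivovsky and Szeider \cite{PSS19}. Lemma~\ref{lem:path} is the soundness argument of \cite{BBM21}, read backwards. What is new is the choice of the stopping point and the direct identification of $2^n$ lines there. We prove everything that the lower bound uses.

\smallskip\noindent
\textbf{(B) A lower bound for $\MResR$.}
Chede and Shukla \cite{CS23}, building on work of Blinkhorn, Peitl and Slivovsky \cite{BPS21}, defined a family of systems $\MResR$ in which strategies can be represented arbitrarily and need only be consistent rather than isomorphic. They proved a lower bound for regular refutations, and left the complexity of $\KBKFlq$ open \cite[Section~7 of the arXiv version]{CS23}. Our proof applies to these systems unchanged and gives the bound $2^n$ without assuming regularity (Theorem~\ref{thm:mresr}).

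\paragraph{Organization of this paper.}
Section~\ref{sec:prelim} recalls $\MRes$ and records how strategies pass from line to line. Section~\ref{sec:lb} proves the lower bound. Section~\ref{sec:relations} transfers it to $\MResR$ and derives the separations, and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and treat clauses as sets of literals. If $v\in C^+$ and $\overline{v}\in C^-$ for a variable $v$, the \emph{resolvent} of $C^+$ and $C^-$ on the \emph{pivot} $v$ is $(C^+\setminus\{v\})\cup(C^-\setminus\{\overline{v}\})$. A clause is \emph{Horn} if it has at most one positive literal. If $C^+$ and $C^-$ are Horn, then $v$ is the only positive literal of $C^+$. So the resolvent is Horn, and its positive literal, if it has one, comes from $C^-$.

\subsection{Quantified Boolean formulas}

A QBF consists of a prefix, which quantifies each variable existentially or universally, and a set of clauses called the matrix. A variable is \emph{left} of another, and the latter is \emph{right} of the former, if it belongs to an earlier quantifier block. The \emph{existential part} of a clause is the set of its existential literals. An \emph{assignment} will always mean a total assignment to the existential variables. A \emph{partial strategy} for a universal variable $u$ is a function from assignments to $\{0,1,*\}$ that depends only on the variables left of $u$. The value $*$ stands for ``undefined''.

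\subsection{The Merge Resolution proof system}

A \emph{merge map} for $u$ is a deterministic branching program that queries only existential variables left of $u$ and has sinks labelled by $0$, $1$ or $*$. It computes a partial strategy for $u$. It is \emph{trivial} if it consists of a single sink labelled $*$. Two merge maps are \emph{isomorphic} if they differ only in the names of their nodes.

\begin{definition}[\cite{BBM21}]
A line of $\MRes$ consists of a clause of existential literals and a merge map $M^u$ for each universal variable $u$. There are two rules.
\begin{enumerate}
\item \emph{Axiom.} A clause $A$ of the matrix yields the line whose clause is the existential part of $A$, and in which $M^u$ is a single sink. Its label is $0$ if $u\in A$, is $1$ if $\overline{u}\in A$, and is $*$ otherwise.
\item \emph{Resolution.} Suppose that the clause of a line $L^+$ contains $v$ and the clause of a line $L^-$ contains $\overline{v}$. We call $L^+$ the \emph{positive} and $L^-$ the \emph{negative antecedent}. The new line has the resolvent on $v$ as its clause, and each of its maps $M^u$ must arise from the two antecedent maps for $u$ in one of two ways.
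\begin{itemize}
\item \emph{Select:} one of the two maps is trivial and $M^u$ is the other, or they are isomorphic and $M^u$ is one of them.
\item \emph{Merge,} allowed only if $v$ is left of $u$: the map $M^u$ starts with a new node that queries $v$, and continues with the map of $L^+$ if $v=0$ and with that of $L^-$ if $v=1$. Nodes common to the two maps are stored once.
\end{itemize}
\end{enumerate}
A \emph{refutation} is a derivation whose final line $L_\Box$ has the empty clause. Its \emph{size} is its number of lines.
\end{definition}

Let $h^u_L$ be the partial strategy for $u$ at line $L$, and write $h^u_\Box$ when $L=L_\Box$. We say that $L$ \emph{fixes} $u$ (to $c$) if $h^u_L$ is the constant function with value $c\in\{0,1\}$. The \emph{sub-derivation} of $L$ consists of $L$ and all lines used, directly or indirectly, to derive it. At a resolution step with pivot $v$, an assignment $\alpha$ \emph{chooses} the positive antecedent if $\alpha(v)=0$ and the negative one if $\alpha(v)=1$.

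\begin{observation}
\label{obs:inherit}
Let $L'$ be an antecedent of $L$, and let $u$ be a universal variable.
\begin{enumerate}
\item[(a)] If $L'$ fixes $u$ to $c$ and the step does not merge for $u$, then $L$ fixes $u$ to $c$. In particular, this applies when the pivot is right of $u$.
\item[(b)] If $\alpha$ chooses $L'$ and $h^u_{L'}(\alpha)\neq *$, then $h^u_L(\alpha)=h^u_{L'}(\alpha)$.
\end{enumerate}
\end{observation}

\begin{proof}
In both parts the map for $u$ at $L'$ is non-trivial, so a select gives $h^u_L=h^u_{L'}$. After a merge, the computation on $\alpha$ enters the map of the antecedent chosen by $\alpha$.
\end{proof}

The \emph{$\alpha$-path} of a refutation starts at $L_\Box$ and repeatedly moves to the antecedent chosen by $\alpha$, until it reaches an axiom.

\begin{lemma}
\label{lem:path}
For every line $L$ on the $\alpha$-path, $\alpha$ falsifies the clause of $L$. Moreover, if $L$ fixes $u$ to $c$, then $h^u_\Box(\alpha)=c$.
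\end{lemma}

\begin{proof}
The empty clause is false, and an assignment that falsifies a resolvent also falsifies the clause of the antecedent it chooses. For the second claim, apply Observation~\ref{obs:inherit}(b) to each step of the path between $L$ and $L_\Box$.
\end{proof}

\section{The lower bound}
\label{sec:lb}

The $\KBKFlq$ formulas were introduced in \cite{BWJ14} as a modification, hard for $\LDQRes$, of the $\KBKF$ formulas of Kleine B\"uning, Karpinski and Fl\"ogel \cite{KKF95}.

\begin{definition}[\cite{BWJ14}]
For $n\ge1$, the QBF $\KBKFlq_n$ has the prefix
\[
\exists d_1,e_1\ \forall x_1\ \cdots\ \exists d_n,e_n\ \forall x_n\ \exists f_1,\dots,f_n .
\]
Write $F=\{f_1,\dots,f_n\}$ and $\overline{F}=\{\overline{f_1},\dots,\overline{f_n}\}$. The matrix consists of the clauses
\begin{align*}
A_0&=\{\overline{d_1},\overline{e_1}\}\cup\overline{F},\\
A^d_i&=\{d_i,x_i,\overline{d_{i+1}},\overline{e_{i+1}}\}\cup\overline{F},
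& A^e_i&=\{e_i,\overline{x_i},\overline{d_{i+1}},\overline{e_{i+1}}\}\cup\overline{F}
&&(i\in[n-1]),\\
A^d_n&=\{d_n,x_n\}\cup\overline{F},
& A^e_n&=\{e_n,\overline{x_n}\}\cup\overline{F},\\
B^0_i&=\{x_i,f_i\}\cup\{\overline{f_j}\mid i<j\le n\},
& B^1_i&=\{\overline{x_i},f_i\}\cup\{\overline{f_j}\mid i<j\le n\}
&&(i\in[n]).
\end{align*}
\end{definition}

Put $\cA_0=\{A_0\}$, and $\cA_i=\{A^d_i,A^e_i\}$ and $\cB_i=\{B^0_i,B^1_i\}$ for $i\in[n]$. Let
\[
Z=\{d_n,e_n\}\cup F
\]
be the set of variables in the last two existential blocks. Note that every clause of the matrix contains the variable $f_n$.

\begin{theorem}[\cite{BBMPS24}]
\label{thm:main}
A refutation of $\KBKFlq_n$ in $\MRes$ has at least $2^n$ lines.
\end{theorem}

The plan is as follows. The final strategy must answer $d_k=b_k$, $e_k=1-b_k$ with $x_k=b_k$ (Lemma~\ref{lem:forced}). We prescribe $b_1,\dots,b_{n-1}$ and follow the corresponding path to its first pivot in $Z$. The path has not yet looked at $b_n$, so the line reached cannot fix $x_n$. By Lemma~\ref{lem:fix}, this forces the pivot to be $d_n$ or $e_n$. The same lemma then shows that the line and its positive antecedent both fix $x_1,\dots,x_{n-1}$, necessarily to the prescribed values.

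For the rest of this section, consider an arbitrary refutation of $\KBKFlq_n$. For $b\in\{0,1\}^n$, let $\alpha_b$ be the assignment with $d_i=b_i$, $e_i=1-b_i$ and $f_i=1$ for all $i\in[n]$.

\begin{lemma}
\label{lem:forced}
For all $b\in\{0,1\}^n$ and $k\in[n]$, we have $h^{x_k}_\Box(\alpha_b)=b_k$.
\end{lemma}

\begin{proof}
Obtain $\beta$ from $\alpha_b$ by setting $d_j=e_j=1$ for all $j>k$. For $j<k$, the clauses of $\cA_j$ are satisfied under $\beta$ by $\overline{d_{j+1}}$ or $\overline{e_{j+1}}$. The clauses of $\cA_j$ for $j>k$, and those of every $\cB_j$, are satisfied by their positive existential literal. Finally, $\beta$ satisfies $A^e_k$ if $b_k=0$, and $A^d_k$ if $b_k=1$.

By Lemma~\ref{lem:path}, the $\beta$-path therefore ends at $A^d_k$ if $b_k=0$, and at $A^e_k$ if $b_k=1$. This axiom fixes $x_k$ to $b_k$, so $h^{x_k}_\Box(\beta)=b_k$. The claim follows because $\alpha_b$ and $\beta$ agree on all variables left of $x_k$.
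\end{proof}

\begin{lemma}
\label{lem:fix}
Let $R$ be a line whose clause contains a positive literal $v\in Z$ and no literal from $\overline{F}$. Then $R$ fixes $x_n$. If $v\in\{d_n,e_n\}$, then $R$ fixes all of $x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
The existential parts of the matrix clauses are Horn, so the clause of every line is Horn. Call a line \emph{late} if its clause has a positive literal in $Z$. We show by induction that a late line has all its negative literals in $\overline{F}$, and that all pivots in its sub-derivation are in $F$. This holds for the late axioms, which come from $\cA_n$ and the $\cB_i$. A late resolvent gets its positive literal from the negative antecedent, which is therefore late. By induction the pivot is in $F$. Hence the positive antecedent is late as well, and the claim carries over from the two antecedents to the resolvent.

So all pivots in the sub-derivation of $R$ are right of all universal variables. Suppose that the variable $f_k$ occurs in some axiom of this sub-derivation. Since $\overline{f_k}$ is absent from $R$, any negative occurrence is resolved away, so in any case some axiom of the sub-derivation contains $f_k$ positively. That axiom comes from $\cB_k$ and fixes $x_k$. By repeated use of Observation~\ref{obs:inherit}(a), $R$ fixes $x_k$. It remains to note that $f_n$ occurs in every axiom, and that if $v\in\{d_n,e_n\}$, then the sub-derivation uses $A^d_n$ or $A^e_n$, in which all of $f_1,\dots,f_n$ occur.
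\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a\in\{0,1\}^{n-1}$, and let $a0$ and $a1$ be its two extensions to $\{0,1\}^n$. Follow the $\alpha_{a0}$-path from $L_\Box$ to the first line $Q_a$ that is an axiom or is derived with a pivot in $Z$. The pivots passed on the way are outside $Z$, which has two consequences.
\begin{itemize}
\item The line $Q_a$ also lies on the $\alpha_{a1}$-path, because $\alpha_{a0}$ and $\alpha_{a1}$ agree outside $Z$.
\item The clause of $Q_a$ has no variable from $Z$, because such a variable would survive to $L_\Box$. In particular it does not contain $f_n$, so $Q_a$ is not an axiom.
\end{itemize}
Let $v\in Z$ be the pivot of the step deriving $Q_a$, and let $R_a$ be its positive antecedent. A literal from $\overline{F}$ in $R_a$ would survive to $Q_a$, so there is none, and Lemma~\ref{lem:fix} applies to $R_a$. In particular, $R_a$ fixes $x_n$.

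On the other hand, $Q_a$ does not fix $x_n$. If it did, Lemma~\ref{lem:path} would give $h^{x_n}_\Box(\alpha_{a0})=h^{x_n}_\Box(\alpha_{a1})$, contrary to Lemma~\ref{lem:forced}. By Observation~\ref{obs:inherit}(a), the step deriving $Q_a$ must merge for $x_n$. So $v$ is left of $x_n$, that is, $v\in\{d_n,e_n\}$.

Now let $k<n$. By Lemma~\ref{lem:fix}, $R_a$ fixes $x_k$ to some value $c$. Since $v$ is right of $x_k$, the line $Q_a$ fixes $x_k$ to $c$ as well. Lemmas~\ref{lem:path} and~\ref{lem:forced} give $c=h^{x_k}_\Box(\alpha_{a0})=a_k$.

Thus, for each of the $2^{n-1}$ vectors $a$, the two distinct lines $Q_a$ and $R_a$ fix $(x_1,\dots,x_{n-1})$ to $a$. No line does so for two different vectors, and hence the refutation has at least $2^n$ lines.
\end{proof}

The proof also shows that the bound is genuine in the sense of \cite{BBMPS24}, where steps that merely copy merge maps from their antecedents are discounted as propositional. Each of the $2^{n-1}$ lines $Q_a$ is derived by a merge for $x_n$, which creates a map strictly larger than that of either antecedent. None of these steps is discounted.

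\section{Relations among proof systems}
\label{sec:relations}

The family $\MResR$ \cite{CS23} contains one system for each way of representing partial strategies that is able to express all of them. A line consists of an existential clause and a partial strategy for each universal variable. Axioms, resolvents and size are as in $\MRes$. At a resolution step with pivot $v$, the new strategy for $u$ is defined as follows.
\begin{itemize}
\item If $v$ is left of $u$, its value on $\alpha$ is that of the antecedent chosen by $\alpha$. We call this case a merge.
\item If $v$ is right of $u$, the two antecedent strategies must be \emph{consistent}: there is no assignment on which one is $0$ and the other is $1$. The new strategy is their union. It takes the value $c\in\{0,1\}$ wherever one of them does, and is $*$ elsewhere.
\end{itemize}

\begin{theorem}
\label{thm:mresr}
In every system of the family $\MResR$, a refutation of $\KBKFlq_n$ has at least $2^n$ lines.
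\end{theorem}

\begin{proof}
Both parts of Observation~\ref{obs:inherit} are immediate from the two rules above. Apart from that observation, the proofs of Lemma~\ref{lem:path} and Theorem~\ref{thm:main} use only three facts about strategies: their values at axioms, that the strategy for $u$ depends only on variables left of $u$, and that a merge for $u$ requires a pivot left of $u$. All three hold in $\MResR$.
\end{proof}

We obtain the following separations. The first is due to \cite{BBMPS24}.

\begin{corollary}
$\MRes$ is incomparable with each of $\QURes$ and $\QCP$. No system in $\MResR$ simulates $\QURes$ or $\QCP$.
\end{corollary}

\begin{proof}
The formulas $\KBKFlq_n$ have polynomial-size refutations in $\QURes$ \cite{BWJ14}, and $\QCP$ simulates $\QURes$ \cite{BCMS18}. By Theorems~\ref{thm:main} and~\ref{thm:mresr}, neither of these two systems is simulated by $\MRes$ or by a system in $\MResR$. Conversely, the Equality formulas have polynomial-size $\MRes$ refutations \cite{BBM21} and need exponential size in $\QURes$ and $\QCP$ \cite{BBH19}.
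\end{proof}

\section{Conclusions and Future Work}
\label{sec:conclusions}

The hardness of $\KBKFlq$ can be located at the resolution steps on $d_n$ and $e_n$. At the steps we found, the innermost variables have already been eliminated, and eliminating them has committed the strategies for $x_1,\dots,x_{n-1}$ to constants. Every choice of these constants then needs a step of its own. Replacing isomorphism by consistency does not change this.

We close with two questions.
\begin{enumerate}
\item The proof depends on the exact shape of the clauses in $\cB_i$, and some such dependence is unavoidable. The original $\KBKF$ formulas are easy for $\MRes$ \cite{BBMPS24}, and so is a weakening of $\KBKFlq$ in which the variable $d_i$ is added to these clauses \cite{MS24}. Is there an equally short genuine lower bound for $\MRes$ extended by weakening of existential clauses?
\item The Completion Principle formulas are shown in \cite{BBMPS24} to be hard for tree-like and regular $\MRes$, and are expected there to be hard for the full system. They have only one universal variable, so counting vectors of constant strategies cannot give such a bound. Can the stopping argument be combined with a different way of telling lines apart?
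\end{enumerate}

\end{document}
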